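\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\cS}{\mathcal S}\newcommand{\cR}{\mathcal R}\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}\newcommand{\cL}{\mathcal L}\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}\newcommand{\cK}{\mathcal K}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cV}{\mathcal V}
\newcommand{\fM}{\mathfrak M}\newcommand{\fA}{\mathfrak A}\newcommand{\fB}{\mathfrak B}
\newcommand{\fD}{\mathfrak D}\newcommand{\fh}{\mathfrak h}
\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}\newcommand{\BB}{\mathbb B}
\newcommand{\sB}{\mathsf B}\newcommand{\sM}{\mathsf M}\newcommand{\sS}{\mathsf S}
\newcommand{\sX}{\mathsf X}\newcommand{\sY}{\mathsf Y}
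\newcommand{\dG}{d\Gamma}\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}\newcommand{\im}{\operatorname{Im}}

\title{Repeated and continuous interactions:\\ rough form factors and strong coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite quantum system interacts continuously with a Fermi reservoir and repeatedly with the elements of a chain. Bruneau, Joye and Merkli proved convergence to an asymptotic state when the reservoir coupling is translation analytic and both coupling constants are small. We remove these two restrictions, one at a time.

For even interactions linear in the field, with weak coupling to the reservoir, we prove convergence of even observables without any regularity of the form factors at the energies where the chain produces noise. There they may be arbitrary $L^2$ functions, so the reservoir correlations may decay arbitrarily slowly. For analytic quasi-local interactions, we show that the couplings at which convergence fails form a real analytic subset of the plane. Under the golden rule condition, convergence therefore holds at almost all couplings, however large.
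\end{abstract}

\section{Introduction}

The long time behaviour of a finite quantum system coupled to a free heat reservoir has mostly been studied under two restrictions: the coupling is weak, and the reservoir forgets quickly. The spectral deformation method \cite{JP} needs analytic form factors, hence exponentially decaying reservoir correlations. Mourre theory lowers this to finitely many derivatives \cite{DJ,FM}. De Roeck and Kupiainen \cite{DK} only need the correlations to be integrable in time, which is the weakest condition we know of. An $L^1$ norm of the propagator also controls the convergent expansions for interacting fermions in \cite{FMU,AS}.

A chain of independent systems, met one after the other, is an environment of another kind. It induces a Markovian dynamics and can be treated at any coupling \cite{BJM1}. Bruneau, Joye and Merkli \cite{BJM} coupled a system $\cS$ both to a reservoir $\cR$ and to a chain $\cC$. Their main theorem gives convergence to an asymptotic state for translation analytic interactions and small coupling constants, under a Fermi golden rule condition (FGR); see also the review \cite{BJM2}. We know of no later improvement for this model.

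Our main result, Theorem \ref{main}, shows that the chain makes decay assumptions on the reservoir unnecessary at all energies where it produces noise in $\cS$. This noise damps each reservoir mode at a rate proportional to the square of the coupling of that mode. The damping has no uniform rate, but a maximum principle shows that it dominates all higher orders of perturbation theory. Theorem \ref{strong} keeps analyticity and removes the smallness of the coupling constants instead.

Several ingredients have a history. Complex Gaussian functionals appear in the phase space method of Corney and Drummond \cite{CD}. Contraction in weighted norms has been used for dissipative lattice fermions \cite{BDPP,FFR}. Our change of the one-particle norm is in the spirit of hypocoercivity \cite{Vi}. The proof of Theorem \ref{strong} combines a splitting of Fock space, as in HVZ theorems \cite{DG}, with the idea of \cite[Proposition A.3]{BJM}.

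\subsection{Description of the system}

We use the framework of \cite{BJM}. The algebra $\fM_\cS$ is a full matrix algebra in standard form on $\mathcal H_\cS$, with Liouvillean $L_\cS$ and tracial vector $\Psi_\cS$. An element $\cE$ of the chain has a von Neumann algebra $\fM_\cE$, a Liouvillean $L_\cE$, and an invariant, cyclic and separating vector $\Psi_\cE$. It may be infinite dimensional.

The reservoir is a free Fermi gas at inverse temperature $0<\beta<\infty$, in the glued Araki--Wyss representation. Let $\fh=L^2(\R,\mathfrak G)$ with $\mathfrak G$ separable, let $h$ be multiplication by $s\in\R$, and write $g_t=e^{ith}g$. Let $\cF$ be the antisymmetric Fock space over $\fh$, with vacuum $\Omega$, number operator $N$ and Liouvillean $L_\cR=\dG(h)$. Call $g$ \emph{real} if $g(-s)=\overline{g(s)}$. For real $g$ the thermal field is, up to normalization,
\[
\varphi(g)=a^*(\Theta^{1/2}g)+a(\Theta^{1/2}g),\qquad \Theta=(1+e^{-\beta h})^{-1}.
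\]
The fields generate a $C^*$-algebra $\fA_\cR$ and a von Neumann algebra $\fM_\cR$. We put $\fA=\fM_\cS\otimes\fA_\cR$ and $\Psi=\Psi_\cS\otimes\Omega$. A \emph{polynomial} is a polynomial in the fields with coefficients in $\fM_\cS$.

Let $L_0$ be the sum of the free Liouvilleans. Let $V_{\cS\cR}\in\fA$ and $V_{\cS\cE}\in\fM_\cS\otimes\fM_\cE$ be self-adjoint. During the $k$-th time interval, of length $\tau$, the interaction is $V_k=\lambda_1V_{\cS\cR}+\lambda_2V_{\cS\cE_k}$. The dynamics is
\[
\alpha^m(A)=U(m)^*AU(m),\qquad U(m)=e^{-i\tau(L_0+V_m)}\cdots e^{-i\tau(L_0+V_1)} .
\]
An \emph{instantaneous observable} is a sequence $O_m=A\otimes\bigotimes_{j=-l}^{l'}\vartheta_{m+j}(B_j)$, with $A\in\fA$ and $B_j\in\fM_\cE$, where $\vartheta_k$ places an operator on the $k$-th element. Let $\E$ be the partial expectation in the reference state of the chain. The property we want is the existence of a state $\rho_+$ on $\fA$ such that
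\begin{equation}\label{conv}
\lim_{m\to\infty}\rho\big(\alpha^m(O_m)\big)=\rho_+\big(\E\,\alpha^{l+1}(O_{l+1})\big)
\quad\text{for every normal state }\rho .
\end{equation}
The \emph{reduced dynamics} is the contraction $\cL=\E\circ\alpha^1$ of $\fM_\cS\otimes\fM_\cR$.

\subsection{Convergence for rough form factors}

Here $\lambda_2\in\R$ is fixed and
\[
V_{\cS\cR}=\sum_{j=1}^n Q_j\otimes\varphi(f_j),\qquad Q_j=Q_j^*\in\fM_\cS,\quad f_j\in\fh\text{ real}.
\]
We assume that the interaction is even, as is usual for fermions, and that $\cS+\cC$ is ergodic.

\begin{itemize}
\item[\bf (P)] There are involutive automorphisms of $\fM_\cS$ and $\fM_\cE$, commuting with the free dynamics and preserving the reference states, for which $V_{\cS\cE}$ is even and each $Q_j$ is odd.
\item[\bf (E)] Let $\Phi$ be the restriction of $\cL$ to $\fM_\cS$ at $\lambda_1=0$. Its only eigenvalue of modulus one is $1$, and it is simple.
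\end{itemize}

Together with $\varphi\mapsto-\varphi$, the automorphisms in (P) define the total parity. Let $\nu$ be the invariant state of $\Phi$; it is even. Let $Q_j(t)$ be the Heisenberg evolution of $Q_j$ at $\lambda_1=0$. The noise produced by the chain is described by
\[
G_{ij}(s,t)=\nu\big(\E\{Q_i(s),Q_j(t)\}\big).
\]
We have $G(s+\tau,t+\tau)=G(s,t)$, which extends $G$ to $\R^2$. By (P) and (E), $G$ decays exponentially in $|t-s|$. Hence
\[
\mathbf G(y)=\sum_{i,j}\iint\overline{y_i(s)}\,G_{ij}(s,t)\,y_j(t)\,ds\,dt
\]
is a bounded nonnegative form on $L^2(\R,\mathbb C^n)$. We call an open set $\cO\subset\R$ \emph{damped} if there is $c>0$ such that $\mathbf G(y)\ge c\|y\|^2$ whenever $\hat y$ is supported in $\cO$. This property does not involve the reservoir.

\begin{itemize}
\item[\bf (D)] There is an even real $\chi\in C_c^\infty(\R)$, supported in a damped set, such that the functions $t\mapsto\la f_i,e^{ith}\,\Theta\,(1-\chi(h))f_j\ra$ are integrable.
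\end{itemize}

\begin{thm}[Rough form factors]\label{main}
Assume (P), (E) and (D). There is $\lambda_0>0$ such that for $0<|\lambda_1|<\lambda_0$ there is an even state $\rho_+$ for which \eqref{conv} holds for all even instantaneous observables. On $\fM_\cS$ we have $\rho_+=\nu+O(\lambda_1^2)$. For given $\chi$, the number $\lambda_0$ depends on the form factors only through upper bounds on the $\|f_j\|$ and on the $L^1$ norms in (D).
\end{thm}

\noindent{\bf Remarks.} 1. On the set $\{\chi=1\}$ the $f_j$ are arbitrary $L^2$ functions. The spectral density may be unbounded on every subinterval, and the correlations may tend to zero arbitrarily slowly.

2. The choice $\chi=0$ is always allowed. Then (D) is the integrability condition of \cite{DK}.

3. If $\rho$ is even, \eqref{conv} holds for all observables, since the odd ones give zero on both sides.

4. Damped sets are easy to find. Put
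\begin{equation}\label{Ghat}
\hat G(\epsilon)=\frac1\tau\int_0^\tau ds\int_\R dv\;G(s,s+v)\,e^{i\epsilon v}.
\end{equation}
Let $K$ be compact, with no two points differing by a nonzero multiple of $2\pi/\tau$. If $\hat G$ is positive definite on $K$, then $K$ has a damped neighbourhood (Section \ref{sec:ex}). If $n=1$ and $\nu(Q_1^2)>0$, then $\hat G$ is analytic, nonnegative and nonzero, so it is positive outside a discrete set.

\subsection{Couplings of arbitrary strength}

Now $V_{\cS\cR}\in\fA$ is general, and (P), (E), (D) are not assumed. Let $J,\Delta$ be the modular data of the reference vector. For each of the two interactions put $V^\sharp=\Delta^{1/2}V\Delta^{-1/2}$ and $W=V-JV^\sharp J$. Let $T(\theta)=\Gamma(e^{-\theta\partial_s})$.

\begin{itemize}
\item[\bf H1] $V^\sharp_{\cS\cE}\in\fM_\cS\otimes\fM_\cE$ and $V^\sharp_{\cS\cR}\in\fA$.
\item[\bf H2] $W_{\cS\cR}(\theta)=T(\theta)^{-1}W_{\cS\cR}T(\theta)$ extends from $\R$ to a bounded analytic function on a strip $0<\im\theta<\theta_0$, strongly continuous up to $\R$.
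\end{itemize}

These are the hypotheses of \cite{BJM}, except that we ask $V_{\cS\cR}$ and $V_{\cS\cR}^\sharp$ to be norm limits of polynomials. Fix $\theta$ in the strip. The deformed reduced dynamics operator on $\mathcal H_\cS\otimes\cF$ is
\[
M_\theta(\lambda)=P_{\cS\cR}\,e^{i\tau(L_\cS+L_\cR+L_\cE+\theta N+\lambda_1W_{\cS\cR}(\theta)+\lambda_2W_{\cS\cE})}P_{\cS\cR},
\]
where $P_{\cS\cR}$ projects $\cE$ onto $\Psi_\cE$. It fixes $\Psi$. Let $\cN\subset\R^2$ be the complement of the set of $\lambda=(\lambda_1,\lambda_2)$ for which $1$ is a simple isolated eigenvalue and the rest of the spectrum lies in the open unit disk. The condition FGR of \cite{BJM} says that $\cN$ misses a punctured neighbourhood of $0$.

\begin{thm}[Arbitrary strength]\label{strong}
Assume H1 and H2.
\begin{enumerate}
\item For every $\lambda\in\R^2$, the spectral radius of $M_\theta(\lambda)$ is $1$, and its essential spectral radius is at most $e^{-\tau\im\theta}$.
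\item There is a state $\rho_+$ satisfying \eqref{conv} for all instantaneous observables if and only if $\lambda\notin\cN$.
\item $\cN$ is locally the zero set of a real analytic function. Under FGR it is closed and has Lebesgue measure zero. If (E) holds at $\lambda_2$, the set of $\lambda_1$ with $(\lambda_1,\lambda_2)\in\cN$ is discrete.
\end{enumerate}
\end{thm}

One would like a single theorem with neither regularity nor smallness, valid for almost all $\lambda$. For general interactions this is false.

\begin{prop}\label{counter}
Whatever the chain, there is a quadratic $V_{\cS\cR}$ with $V^\sharp_{\cS\cR}\in\fA$ for which \eqref{conv} fails, on an even observable, for every $\lambda_1\ne0$. There is also one with a $C_c^\infty$ form factor for which it fails for all large $\lambda_1$.
\end{prop}

For couplings linear in the field we have not settled this question. We do not know whether the smallness of $\lambda_1$ in Theorem \ref{main} can be traded for the removal of a null set of couplings, nor whether (P) is needed.

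\subsection{An explicit example}

In the model of \cite[Section 1.4]{BJM}, $\cS$ and $\cE$ are two-level systems with excitation energies $E_\cS$, $E_\cE$, the elements $\cE$ are in a Gibbs state, and
\[
V_{\cS\cE}=a_\cS\otimes a_\cE^*+a_\cS^*\otimes a_\cE,\qquad V_{\cS\cR}=(a_\cS+a_\cS^*)\otimes\varphi(f).
\]
Let $\mu_\pm$ be the eigenvalues of $h_2=\left(\begin{smallmatrix}E_\cS&\lambda_2\\ \lambda_2&E_\cE\end{smallmatrix}\right)$.

\begin{prop}\label{example}
If $\lambda_2\neq0$ and $|\mu_\pm|<\pi/\tau$, then (P) and (E) hold, and $(-\epsilon_0,\epsilon_0)$ is damped for every $\epsilon_0<\pi/\tau$.
\end{prop}

Theorem \ref{main} thus applies to every real $f\in\fh$ that agrees with a Schwartz function outside such an interval. In particular, any square integrable infrared singularity is allowed.

\section{Proof of Theorem \ref{main}}

We write $\lambda=\lambda_1$ and $u=e^{i\tau h}$.

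\subsection{Reduced dynamics operator}

The first lemma serves for both theorems.

\begin{lem}\label{red}
Suppose that $\eta(\cL^k(A))\to\eta(1)\rho_+(A)$ as $k\to\infty$, for $\eta$ in a total subset of the predual of $\fM_\cS\otimes\fM_\cR$ and $A$ in a dense subspace of $\fA$ (of its even part). Then \eqref{conv} holds for all (all even) instantaneous observables.
\end{lem}

\begin{proof}
Since $\cL$ is a contraction, the convergence extends to all normal $\eta$ and all (even) $A\in\fA$. The Dyson series in $V_{\cS\cR}$ shows that $A'=\E\,\alpha^{l+1}(O_{l+1})$ lies in $\fA$. A normal state is a norm limit of states $\rho$ which factorize and equal the reference state beyond some element $\cE_k$. For such $\rho$ and large $m$,
\[
\rho(\alpha^m(O_m))=(\rho\circ\alpha^k)\big(\cL^{m-l-1-k}(A')\big).\qedhere
\]
\end{proof}

As $\Psi$ is separating, the functionals $A\mapsto\la\xi,A\Psi\ra$, with $\xi$ in a total set, are total in the predual.

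We may assume that $\fh$ equals the closed span $\fh_1$ of the vectors $f_{j,t}$. Indeed, a polynomial is a sum of products $A_1A_2$, where $A_1$ involves only $\cS$ and $\fh_1$, and $A_2$ is a Wick monomial over $\fh_1^\perp$. Moving $A_2$ through the propagator at most reverses the sign of $\lambda$. So $\cL^k(A_1A_2)$ is an operator over $\cS$ and $\fh_1$ of norm at most $\|A_1\|$, times the free evolution of $A_2$. If $A_2$ has positive degree, then $\cL^k(A_1A_2)\Psi\to0$ weakly, because $h$ is absolutely continuous.

Put $\ell(g)=a^*(g)+a(\Theta g)$. Since $\varphi(g)\Gamma(\Theta^{1/2})=\Gamma(\Theta^{1/2})\ell(g)$, each polynomial $A$ has a unique \emph{symbol} $\hat A\in\fM_\cS\otimes\cF$ with $A\Omega=\Gamma(\Theta^{1/2})\hat A$. Left multiplication by $\varphi(g)$ acts on symbols as $\ell(g)$. Right multiplication acts as $(\ell(g)-a(g))(-1)^N$. Indeed, this operator maps $\Omega$ to $g$, and it commutes with every $\ell(g')$ because $\la\Theta g',g\ra=\la(1-\Theta)g,g'\ra$ for real $g,g'$.

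On even observables, $(-1)^N$ can be replaced by the parity $\pi$ of $\fM_\cS\otimes\fM_\cE$. So the commutator with $Q\otimes\varphi(g)$ acts as
\begin{equation}\label{comm}
X\otimes\xi\ \mapsto\ (QX-\pi(X)Q)\otimes\ell(g)\xi+\pi(X)Q\otimes a(g)\xi .
\end{equation}
Let $\alpha_0^1$ be the one-step dynamics at $\lambda=0$, and $V(t)=\sum_jQ_j(t)\otimes\varphi(f_{j,t})$. Insert \eqref{comm} into
\[
\cL(A)=\sum_{r\ge0}(i\lambda)^r\int_{0<t_1<\dots<t_r<\tau}\E\,[V(t_1),[\dots,[V(t_r),\alpha^1_0(A)]\dots]]\,dt .
\]
This defines a bounded operator $M=\sM\,\Gamma(u)$ on $\fM_\cS\otimes\cF$, with $\sM=\Phi+\sum_{r\ge1}\lambda^r\sM_r$, such that
\begin{equation}\label{symb}
\cL^k(A)\Omega=\Gamma(\Theta^{1/2})M^k\hat A\qquad\text{for even polynomials }A.
\end{equation}
A \emph{word} of length $r$ is a product of $r$ letters $a^\#(g)$. The term $\sM_r$ is an integral of words of length $r$ in the letters $a^\#(k_t)$, where $k\in\cK=\{f_j,\Theta f_j\}_{j\le n}$. Its coefficients are linear maps of $\fM_\cS$ of parity $(-1)^r$.

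\subsection{Elimination of the small system}

Let $P=\nu(\cdot)1$. Choose a Hilbert norm on $\fM_\cS$ and $\gamma>0$ with $\|\Phi(1-P)\|\le e^{-2\gamma\tau}$. Let $k_0=\max(1,\max_j\|f_j\|)$ and $\kappa\ge k_0$.

Let $\cW$ consist of formal sums of integrals of words, with kernels $w_r(x_1,\dots,x_r)$, $r\geq 0$. Here $x_i=(t_i,k_i,\#_i)\in\R\times\cK\times\{a,a^*\}$ labels the $i$-th letter. Put $\tilde w_r=\kappa^re^{\gamma\max_i|t_i|}|w_r|$, let $\tilde w_{r,i}(x_i)$ be its $i$-th marginal, and set
\[
\|w\|=\sum_{r\ge0}\Big(\|\tilde w_r\|_1+\sum_{i=1}^r\|\tilde w_{r,i}\|_\infty\Big).
\]
Under concatenation $\cW$ is a unital Banach algebra, acting contractively on $\cF$. We call $w$ \emph{even} if it contains only words of even length. Conjugation by $\Gamma(u)$ is the automorphism $\sigma$ that shifts all times by $\tau$, and $\|\sigma^{\pm1}\|\le e^{\gamma\tau}$. The same definitions apply to kernels with values in $\mathrm{End}(\fM_\cS)$. In this larger algebra, $\sM$ is an entire function of $\lambda$. Define
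\begin{equation}\label{defB}
\sB=\sum_{i,j}\int_0^\tau ds\int_s^\infty dt\;G_{ij}(s,t)\,|f_{i,s}\ra\la f_{j,t}| .
\end{equation}

\begin{prop}\label{elim}
For fixed $\kappa$ and small $\lambda$, there are $\sS=1+O(\lambda)$ in $\mathrm{End}(\fM_\cS)\otimes\cW$, preserving the total parity and the vector $1\otimes\Omega$, and an even $Z\in\cW$, such that
\[
\sS^{-1}M\sS=P\otimes e^Z\Gamma(u)+M',\qquad M'=(1-P)M'(1-P),\quad\|M'\|<1 .
\]
Moreover,
\[
Z=\lambda^2(-\dG(\sB)+\Pi)+Z_4,\qquad \|Z_4\|=O(\lambda^4),\quad Z_4\Omega=0 .
\]
Here $\Pi$ is an integral of words $a(k_s)a(k'_t)$, $0\le s\le\tau$, $t\ge s$, with a kernel $O(e^{-2\gamma t})$ independent of $\lambda$ and $\kappa$.
\end{prop}

\begin{proof}
We seek $\sS=1+\sY$, with $\sY$ off-diagonal with respect to $P$, such that $(1+\sY)^{-1}\sM(1+\sigma\sY)$ is block diagonal. At $\lambda=0$ the linearization of this equation is $\sY\mapsto\Phi\,\sigma\sY-\sY\Phi$. It equals $\Phi\,\sigma\sY-\sY$ on one off-diagonal block and $\sigma\sY-\sY\Phi$ on the other. Both are invertible, since $e^{\gamma\tau}\|\Phi(1-P)\|<1$. The implicit function theorem gives an analytic solution $\sY=\sum_{r\ge1}\lambda^r\sY_r$.

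By uniqueness, $\sY_r$ consists of words of length $r$ with coefficients of parity $(-1)^r$. Since $P$ is even and of rank one, the $PP$ block contains only even words. It is $1+O(\lambda^2)$, and we let $Z$ be its logarithm. The other block gives $M'$, with $\|M'\|\le e^{-2\gamma\tau}+O(\lambda)$.

The vector $1\otimes\Omega$ is fixed by $M$. As $\|M'\|<1$, it equals $\sS(1\otimes\xi)$ for some $\xi$, and applying $P$ gives $\xi=\Omega$. Hence $e^Z\Omega=\Omega$ and $Z\Omega=0$.

At first order $\sY_1P=\sum_{k\ge0}\Phi^k\sigma^k(\sM_1)P$. So the coefficient of $\lambda^2$ in $Z$ is given by
\[
P\sM_2P+\sum_{k\ge1}P\sM_1\Phi^{k-1}\sigma^k(\sM_1)P .
\]
Applying \eqref{comm} twice to $X=1$, we find that this coefficient is
\[
-\sum_{i,j}\int_0^\tau ds\int_s^\infty dt\,\Big(G_{ij}(s,t)\,\ell(f_{i,s})-\nu\big(\E\,Q_j(t)Q_i(s)\big)\,a(f_{i,s})\Big)a(f_{j,t}).
\]
The terms with a creation operator give $-\dG(\sB)$, and the others define $\Pi$. Both annihilate $\Omega$, and therefore so does $Z_4$.
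\end{proof}

\subsection{A maximum principle}

Let $\BB$ be the set of antisymmetric bilinear forms $C$ on $\fh$ of norm at most $1$. It is compact and metrizable for pointwise convergence. Write $C\circ T=C(T\cdot,T\cdot)$, and define the antilinear map $g\mapsto Cg$ by $\la Cg,g'\ra=C(g,g')$.

On the algebraic exterior algebra, define $\partial_C$ by $\partial_C\Omega=0$ and $[\partial_C,a^*(g)]=a(Cg)$. These operators commute with each other and with all $a(g)$. Put
\[
\la\xi\ra_C=\la\Omega,e^{\partial_C}\xi\ra .
\]
Thus $\la g_1\wedge\dots\wedge g_r\ra_C$ is the Pfaffian of $(C(g_i,g_j))$, and $\la\Gamma(T)\xi\ra_C=\la\xi\ra_{C\circ T}$. For a word $\psi$,
\begin{equation}\label{bog}
\la\psi\xi\ra_C=\la\Omega,\psi^Ce^{\partial_C}\xi\ra ,
\end{equation}
where $\psi^C$ arises from $\psi$ on replacing each $a^*(g)$ by $a^*(g)+a(Cg)$. If the $r$ letters of $\psi$ have norm at most $1$, this gives $|\la\psi\Omega\ra_C|\le(1+\|C\|)^r$.

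Call $A\in\cF$ \emph{tame} if $A=\int\psi\Omega\,d\mu(\psi)$, an integral over such words with $\int3^r\,d|\mu|<\infty$. We then define $\la A\ra_C$, $\la\psi A\ra_C$ and $\la\dG(b)A\ra_C$ termwise. They do not depend on the representation of $A$. This is clear if $C$ has finite rank, and follows in general by dominated convergence. The function $C\mapsto\la A\ra_C$ is continuous on $\BB$ and holomorphic for $\|C\|<2$.

\begin{lem}\label{max}
Let $A$ be even and tame, and suppose that $\la A\ra_C=1=\max_{C'\in\BB}|\la A\ra_{C'}|$ for some $C\in\BB$. Let $r\ge2$ be even and $\|g_1\|,\dots,\|g_r\|\le1$.
\begin{enumerate}
\item[(a)] $\Lambda(b)=\la\dG(b)A\ra_C$ is a positive functional on the bounded operators of $\fh$. We put $D(g)=\Lambda(|g\ra\la g|)$.
\item[(b)] $|\la a(g_1)\cdots a(g_r)A\ra_C|\le2e^{r/2}\sum_iD(g_i)$.
\item[(c)] For every word $\psi=a^{\#}(g_1)\cdots a^{\#}(g_r)$, we have $|\la\psi A\ra_C-\la\psi\Omega\ra_C|\le10^r\sum_iD(g_i)$.
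\end{enumerate}
\end{lem}

\begin{proof}
(a) If $\re b\ge0$, then $C\circ e^{-tb}\in\BB$ for $t\ge0$. The derivative of $\la A\ra_{C\circ e^{-tb}}$ at $t=0$ is $-\Lambda(b)$, so $\re\Lambda(b)\ge0$. Taking $b$ skew-adjoint, and then $b\ge0$, proves positivity.

(b) We may assume that the $g_i$ are linearly independent. Let $F$ be their span and $b=\sum_i|g_i\ra\la g_i|$. The function $H(\zeta)=1-\la A\ra_{C\circ e^{-\zeta b}}$ is holomorphic on $\re\zeta>0$, has nonnegative real part, and satisfies $H(t)/t\to\Lambda(b)$ as $t\downarrow0$. The Schwarz--Pick lemma for the half-plane gives $|H(1)|\le|H(t)|/t$ for $0<t<1$. Hence
\begin{equation}\label{julia}
|H(1)|\le\Lambda(b)=\sum_iD(g_i).
\end{equation}

Let $e_1,\dots,e_r$ be an orthonormal eigenbasis of $b$ in $F$, with eigenvalues $b_i$. Let $C_1\in\BB$ be the form supported on $F$ whose only nonzero entries are $C_1(e_{2k-1},e_{2k})=-C_1(e_{2k},e_{2k-1})=1$. By the Cauchy--Schwarz inequality,
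\[
C_z=C\circ e^{-b}+z\,C_1\circ(1-e^{-2b})^{1/2}\in\BB\qquad\text{for }|z|\le1 .
\]
So $q(z)=\la A\ra_{C_z}$ is a polynomial of degree at most $r/2$, bounded by $1$ on the unit disk. The coefficient of $z^{r/2}$ is
\[
\pm\prod_i(1-e^{-2b_i})^{1/2}\ \la a(e_1)\cdots a(e_r)A\ra_{C\circ e^{-b}} .
\]
Here $C\circ e^{-b}$ can be replaced by $C$, since $a(e_1)\cdots a(e_r)A$ has no particles in $F$. Carath\'eodory's inequality, applied to $1-q$, bounds this coefficient by $2\re(1-q(0))\le2|H(1)|$.

Now $1-e^{-2x}\ge xe^{-x}$ for $x\ge0$, and $\sum_ib_i\le r$. Also, $a(g_1)\cdots a(g_r)$ is $a(e_1)\cdots a(e_r)$ times a number of modulus $\prod_ib_i^{1/2}$. With \eqref{julia}, this proves (b).

(c) We first show that $D(Cg)\le D(g)$. Define $\mathsf D\ge0$ by
\[
\la g',\mathsf Dg\ra=\Lambda(|g\ra\la g'|)=\la a^*(g)a(g')A\ra_C=\la a(Cg)a(g')A\ra_C ,
\]
where the last equality is \eqref{bog}. The operator $\mathsf P=-C^2$ is linear and $\la\mathsf Pg,g\ra=\|Cg\|^2$, so $0\le\mathsf P\le1$. By anticommutation,
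\[
0\le D(Cg)=\la a(C^2g)a(Cg)A\ra_C=-\la a(Cg)a(C^2g)A\ra_C=\la g,\mathsf P\mathsf Dg\ra .
\]
Thus $\mathsf{PD}$ is self-adjoint. So $\mathsf P$ and $\mathsf D$ commute, and $\mathsf{PD}\le\mathsf D$, as claimed.

Wick's theorem applied to \eqref{bog} gives
\begin{equation}\label{wick}
\la\psi A\ra_C=\sum_{I\subset\{1,\dots,r\}}\pm\,\la\psi_{I^c}\Omega\ra_C\,\Big\la\prod_{i\in I}a(g_i')A\Big\ra_C .
\end{equation}
Here $\psi_{I^c}$ is $\psi$ with the letters in $I$ removed, and $g_i'$ is $g_i$ or $Cg_i$. The term $I=\emptyset$ is $\la\psi\Omega\ra_C$, and terms with $|I|$ odd vanish. By (b), each other term is at most $2^r\cdot2e^{r/2}\sum_iD(g_i)$. Finally $2(4\sqrt e)^r\le10^r$.
\end{proof}

Cauchy's estimate for the top coefficient of $z\mapsto\la A\ra_{zC_1}$ also gives, for every even tame $A$,
\begin{equation}\label{cauchy}
|\la\Omega,a(g_1)\cdots a(g_r)A\ra|\le\prod_i\|g_i\|\ \max_{C\in\BB}|\la A\ra_C| .
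\end{equation}

\subsection{Dissipation for one particle}

For a finite family $\mathbf b$ of vectors and a function $v$, put
\[
[\mathbf b,v]=\sum_{b\in\mathbf b}\int v(t)\,|b_t\ra\la b_t|\,dt .
\]
Let $\mathbf f=(f_j)$ and $\mathbf k=(1-\chi(h))\cK$. There is an even $\mathsf c\in L^1(\R)$ with
\[
|\la k_t,k'\ra|\le\mathsf c(t)\qquad\text{for }k\in\mathbf k,\ k'\in\mathbf k\cup\cK .
\]
Indeed, by reality of the $f_j$, (D) also holds with $1-\Theta$, and hence with $1$, in place of $\Theta$. Inserting the Schwartz functions $\chi$ or $\Theta-\Theta^2$ preserves integrability.

With $\omega(t)=(1+t^2)^{-3}$ and $\varpi=\omega+\mathsf c*\omega$, we define
\[
\fD=[\mathbf f,\omega]+[\mathbf k,\varpi].
\]
Both weights are integrable and have Lipschitz logarithms. Let $e_\gamma(t)=e^{-\gamma|t|}$. The constants implied by $\lesssim$ do not depend on $\lambda$ or $\kappa$. They depend on the $f_j$ only through $k_0$ and $\|\mathsf c\|_1$.

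\begin{lem}\label{one}
There is a self-adjoint $\sX$, with $\|\sX\|\lesssim1$, such that
\begin{align}
\fD&\lesssim 2\re\sB+u\sX u^*-\sX ,\label{diss}\\
Y[\cK,e_\gamma]Y&\lesssim\fD\qquad\text{for }Y=1,\ \sX,\ u\sX u^* .\label{loc}
\end{align}
\end{lem}

\begin{proof}
Let $v_0=\omega^{1/2}*|v_1|^2$, where $v_1\neq0$ and $\hat v_1\in C_c^\infty$. Then $\hat v_0$ has compact support, $v_0$ is comparable to $\omega^{1/2}$, and $|v_0'|\le3v_0$. Put $v(t)=v_0(\eta t)$ with $\eta>0$ small.

For $g\in\fh$ let $y_j(t)=\la f_{j,t},g\ra$. Split $y=y'+y''$ according to $f_j=\chi(h)f_j+(1-\chi(h))f_j$. With $\sB_m=u^m\sB u^{-m}$, the periodicity of $G$ gives
\[
\sum_{m\in\mathbb Z}v(m\tau)^2\,2\re\la g,\sB_mg\ra=\iint v([s\wedge t])^2\,y(s)^*G(s,t)y(t)\,ds\,dt ,
\]
where $[s]=\tau\lfloor s/\tau\rfloor$. The ratio of $v([s\wedge t])^2$ to $v(s)v(t)$ differs from $1$ by at most $e^{3\eta(2\tau+|t-s|)}-1$. By Schur's test, the right side is $\mathbf G(vy)+o(1)\|vy\|^2$ as $\eta\to0$, uniformly in $g$.

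For small $\eta$, the Fourier transform of $vy'$ is supported in the damped set of (D). Therefore
\[
\mathbf G(vy)\ge\tfrac12\mathbf G(vy')-\mathbf G(vy'')\ge\tfrac c4\|vy\|^2-c'\|vy''\|^2 .
\]
Fix $\eta$ small, and let $q_m$ be proportional to $v(m\tau)^2$, with $\sum_mq_m=1$. We obtain constants $c_1,c_2>0$ such that
\begin{equation}\label{avg}
\sum_mq_m\,2\re\sB_m\ge c_1[\mathbf f,\omega]-c_2[\mathbf k,\varpi].
\end{equation}

Let $x_m=\sum_{l>m}(q_l-\delta_{l0})$, so that $|x_m|\lesssim(1+|m|)^{-5}$, and put $\sX'=\sum_mx_m\,2\re\sB_m$. Then $2\re\sB+u\sX'u^*-\sX'$ is the left side of \eqref{avg}.

Next let $\sX''=[\mathbf k,\int_t^\infty\varpi]$. This operator is bounded, because $\mathsf c\in L^1$ makes $g\mapsto\la k_t,g\ra$ bounded from $\fh$ to $L^2(dt)$ for $k\in\mathbf k$. Moreover
\[
u\sX''u^*-\sX''=\Big[\mathbf k,\int_{t-\tau}^t\varpi\Big]\gtrsim[\mathbf k,\varpi].
\]
So \eqref{diss} holds for $\sX=\sX'+c_3\sX''$ with $c_3$ large.

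We turn to \eqref{loc}. For $k\in\cK$, the vector $\chi(h)k$ is an integral of translates of some $f_j$ against a Schwartz function. The Cauchy--Schwarz inequality gives $[\chi(h)\cK,e_\gamma]\lesssim[\mathbf f,\omega]$. Also $[\mathbf k,e_\gamma]\lesssim[\mathbf k,\varpi]$. This settles $Y=1$.

From \eqref{defB} we get $\|\sX'g\|\lesssim\int(1+|t|)^{-5}|y(t)|\,dt$, whence $(\sX')^2\lesssim[\mathbf f,\omega]$. For $k\in\cK$,
\[
|\la k_t,\sX''g\ra|\lesssim\sum_{k'\in\mathbf k}\int\mathsf c(t-t')\,|\la k'_{t'},g\ra|\,dt' ,
\]
whence $\sX''[\cK,e_\gamma]\sX''\lesssim[\mathbf k,\mathsf c*e_\gamma]\lesssim\fD$. This settles $Y=\sX$. The last case follows, since conjugation by $u^{\pm1}$ changes each weight by a bounded factor.
\end{proof}

\subsection{A contracting norm}

Assume $\lambda^2\|\sX\|\le\frac12$. Take $R\ge2k_0^2$, and put $L=(2R)^{1/2}k_0$ and $\kappa=10L$. For $p\in[0,1]$ let
\[
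\sX_p=(1-p)\,u\sX u^*+p\,\sX,\qquad m_p=1+\lambda^2\sX_p,\qquad T_p=(Rm_p)^{1/2}.
\]
Conjugation by $\Gamma(T_p)$ turns $a^*(k_t)$ into $a^*(T_pk_t)$, and $a(k_t)$ into $a(T_p^{-1}k_t)$. We have $\|T_pk_t\|\le L$, $\|T_p^{-1}k_t\|\le1$ and $\|T_p^{-1}\|\le1$.

Let $\cV$ be the space of even vectors that are finite sums $\sum_i w_i\xi_i$, with $w_i\in\cW$ and $\xi_i$ wedge products. It is invariant under $\Gamma(u)$ and under even elements of $\cW$. For $A\in\cV$ the vector $\Gamma(T_p)A$ is tame. We define
\[
\|A\|_*=\max_{C\in\BB}|\la\Gamma(T_1)A\ra_C|\ \ge\ \max_{C\in\BB}|\la A\ra_C| .
\]

\begin{prop}\label{contr}
One can choose $R$, and then $\delta,\lambda_0>0$, with the following property. Let $0<|\lambda|<\lambda_0$ and $|z|\le2$. Let $w\in\cW$ be even, with $w\Omega=0$ and $\|w\|\le\delta\lambda^2$. Put $Z'=\lambda^2(-\dG(\sB)+z\Pi)+w$. Then
\[
\|e^{Z'}\Gamma(u)A\|_*\le\|A\|_*\qquad\text{for all }A\in\cV .
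\]
\end{prop}

\begin{proof}
Let $A_p=\Gamma(T_p)e^{pZ'}\Gamma(u)A$ and $n(p)=\max_{C\in\BB}|\la A_p\ra_C|$. Since $T_0=uT_1u^*$, we have $n(0)=\|A\|_*$, and we must show that $n(1)\le n(0)$.

The function $\la A_p\ra_C$ is $C^1$ in $p$, uniformly in $C\in\BB$, so $n$ is Lipschitz. It suffices to prove $n'(p)\le0$ at each $p\in(0,1)$ where $n$ is differentiable and positive. Fix such a $p$ and a maximizer $C$, write $T=T_p$, and normalize $A$ so that $\la A_p\ra_C=1$. Since $n(p')\ge|\la A_{p'}\ra_C|$, with equality at $p'=p$,
\begin{equation}\label{der}
n'(p)=\re\big\la\big(\dG(T'T^{-1})+\Gamma(T)Z'\Gamma(T)^{-1}\big)A_p\big\ra_C .
\end{equation}

Let $\Lambda$ and $D$ be given by Lemma \ref{max} for $A_p$. The functional $\Lambda_p(b)=R\,\Lambda(T^{-1}bT^{-1})$ is positive, and
\begin{gather*}
\re\Lambda(T'T^{-1})=\tfrac12\lambda^2\Lambda_p(\sX-u\sX u^*),\qquad \Lambda(T\sB T^{-1})=\Lambda_p(m_p\sB),\\
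D(T^{-1}k)=R^{-1}\Lambda_p(|k\ra\la k|),\qquad D(Tk)=R\,\Lambda_p(m_p|k\ra\la k|m_p).
\end{gather*}
Let $d=\Lambda_p(\fD)\ge0$. We estimate the contributions to \eqref{der}. The constants $c_4,c_5,c_6>0$ below do not depend on $R$.

The terms $\dG(T'T^{-1})$ and $-\lambda^2\dG(\sB)$ contribute
\[
-\tfrac12\lambda^2\Lambda_p(2\re\sB+u\sX u^*-\sX)-\lambda^4\re\Lambda_p(\sX_p\sB)\le(-c_4\lambda^2+c_5\lambda^4)\,d .
\]
Here we used \eqref{diss} for the first term. For the second we used \eqref{defB}, the Cauchy--Schwarz inequality for $\Lambda_p$, and \eqref{loc}.

The term $\lambda^2z\Pi$ contains only annihilation operators. By Lemma \ref{max}(b) and \eqref{loc}, it contributes at most $c_6\lambda^2R^{-1}d$.

For $w$ we apply Lemma \ref{max}(c) to each word, after dividing its letters by $L$. The subtracted terms add up to $\la\Gamma(T)w\Omega\ra_C=0$. Since $\kappa=10L$, the marginal part of the norm of $\cW$ bounds the contribution by
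\[
\|w\|\sum_{k\in\cK}\int e_\gamma(t)\big(D(Tk_t)+D(T^{-1}k_t)\big)dt\le c_R\,\|w\|\,d ,
\]
again by \eqref{loc}. Altogether
\[
n'(p)\le\lambda^2\big(-c_4+c_5\lambda^2+c_6R^{-1}+c_R\delta\big)\,d .
\]
Choose $R$ large, and then $\delta$ and $\lambda_0$ small.
\end{proof}

\subsection{Convergence to the asymptotic state}

Fix $R,\kappa,\delta$ as above. Decrease $\lambda_0$ so that Proposition \ref{elim} applies, $\|Z_4\|\le\delta\lambda^2/4$, and $\lambda^2\dG(\sB)$, $\lambda^2\Pi$ are small in $\cW$. These choices depend on the $f_j$ only as stated in the theorem.

Let $A$ be an even polynomial. Define $A_0\in\cV$ by $P\sS^{-1}\hat A=1\otimes A_0$, and put $A_k=(e^Z\Gamma(u))^kA_0$. Then $\|A_k\|_*\le\|A_0\|_*$ and
\begin{equation}\label{slow}
M^k\hat A-\sS(1\otimes A_k)\to0 .
\end{equation}

Let $\psi=a(g_1)\cdots a(g_r)$, with $r\ge2$ even and each $g_i$ of the form $\int v(t)f_{j,t}\,dt$, $v\in C_c(\R)$. Then $\psi\in\cW$. For $|z|,|\zeta|\le2$ put
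\[
E(z,\zeta)=(1+\varepsilon\zeta\psi)\,\exp\big(\lambda^2(-\dG(\sB)+z\Pi)+zZ_4\big)\,\Gamma(u).
\]
The first two factors are even and fix $\Omega$. Taking the logarithm of their product in $\cW$, we see that $E(z,\zeta)$ has the form required in Proposition \ref{contr} if $\varepsilon>0$ is small. Moreover $E(1,0)=e^Z\Gamma(u)$ and $E(0,0)^*\Omega=\Omega$. Hence
\[
F(z_1,\zeta_1,z_2,\zeta_2,\dots)=\la\Omega,\cdots E(z_2,\zeta_2)E(z_1,\zeta_1)A_0\ra
\]
is well defined on finitely supported sequences with entries of modulus at most $2$. It is holomorphic and bounded by $\|A_0\|_*$.

By Lemma \ref{LBP}, on the unit polydisk $F$ depends less and less on distant coordinates. Take $z_1=\dots=z_k=1$ and all other entries zero. Then $F=\la\Omega,A_k\ra$, so this sequence is Cauchy; call its limit $\rho_+(A)$. Changing $\zeta_k$ from $0$ to $1$ adds $\varepsilon\la\Omega,\psi A_k\ra$, which therefore tends to $0$.

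The admissible $g_i$ are total in $\fh=\fh_1$. By \eqref{cauchy}, the last conclusion extends to all $g_i\in\fh$. For odd $r$ it is trivial. Now \eqref{wick} with $C=0$ shows that for every word $\psi$ in vectors $g_1,\dots,g_r$,
\[
\la\Omega,\psi A_k\ra\to\rho_+(A)\la\Omega,\psi\Omega\ra,\qquad|\la\Omega,\psi A_k\ra|\le2^r\prod_i\|g_i\|\,\|A_0\|_* .
\]

Let $X\in\fM_\cS$ and let $\xi$ be a wedge product. Since $\kappa\ge2k_0$, dominated convergence over the words of $\sS$, together with \eqref{slow}, gives
\[
\la X\otimes\xi,M^k\hat A\ra\to\rho_+(A)\,\la X\otimes\xi,\sS(1\otimes\Omega)\ra=\rho_+(A)\,\la X\otimes\xi,1\otimes\Omega\ra .
\]
The operator $\Gamma(\Theta^{1/2})$ maps wedge products to wedge products. So \eqref{symb} yields the hypothesis of Lemma \ref{red}, and \eqref{conv} follows. The functional $\rho_+$, extended by zero to odd elements, is a limit of even states and hence a state.

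Finally, if $A\in\fM_\cS$ is even, parity gives $A_0=(\nu(A)+w)\Omega$ with $\|w\|=O(\lambda^2)$. Hence $|\rho_+(A)-\nu(A)|\le\|w\Omega\|_*=O(\lambda^2)$. \qed

\section{Analysis of $M_\theta(\lambda)$: proof of Theorem \ref{strong}}

In this section $M=M_\theta(\lambda)$, with $\lambda\in\R^2$ arbitrary.

\medskip\noindent\emph{A sign flip.} For a finite dimensional $F\subset\fh$, let $\fB_F$ be the algebra generated by the operators on $\mathcal H_\cS$, by $(-1)^N$, and by the $a^\#(g)$, $g\in F$. Let $\fB$ be the norm closure of the union of these algebras. Factorize $\cF=\cF(F)\otimes\cF(F^\perp)$. An element $b\in\fB_F$ acts as $b_+\otimes1$ or $b_-\otimes1$, with matrices $b_\pm$, according to the parity of the number of particles in $F^\perp$. The substitution $(-1)^N\mapsto-(-1)^N$ exchanges $b_+$ and $b_-$. So it extends to an automorphism $\iota$ of $\fB$.

We have $J\varphi(g)J=(a^*(g')-a(g'))(-1)^N$ with $g'=(1-\Theta)^{1/2}g$. Hence H1 gives $W_{\cS\cR}\in\fB$, and $\iota$ reverses the sign of the fields in the second term of $W_{\cS\cR}$.

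Gaussian averages of $W_{\cS\cR}(\cdot)$ along $\R$ are entire and $\fB$-valued. As the Gaussians concentrate, they converge in norm on each horizontal line of the strip and on $\R$. By the three lines theorem they converge uniformly in between. So $W_{\cS\cR}(\cdot)$ is $\fB$-valued and norm continuous up to $\R$. Let $\tilde M$ be defined like $M$, with $\iota W_{\cS\cR}(\theta)$ in place of $W_{\cS\cR}(\theta)$.

\medskip\noindent\emph{An a priori bound.} Let $\xi$ have compact spectral support for the generator of $T$. Let $A$ be a polynomial in fields $\varphi(g)$ such that $\Theta^{1/2}g$ is $e^{\beta s/4-s^2}$ times a polynomial in $s$. Such $A$ are dense in $\fA$. The vectors $T(\theta)^*\xi$ form a dense set, and so do the vectors $T(\theta)^{-1}A\Psi$. We have
\begin{equation}\label{weak}
\la T(\theta)^*\xi,M^kT(\theta)^{-1}A\Psi\ra=\la\xi,\cL^k(A)\Psi\ra .
\end{equation}
For real $\theta$ this holds because $JV^\sharp J\,A\Psi=AV\Psi$. It extends to the strip because the Dyson series of $M_\theta$ is analytic there and continuous up to $\R$ \cite[Theorem 2.2]{BJM}.

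The same identity holds for $\tilde M$, with $\cL$ replaced by the contraction $A\mapsto\E(e^{i\tau(L_0+V_1)}Ae^{-i\tau(L_0+V_1')})$. Here $V_1'$ is $V_1$ with the signs of the fields reversed. So the matrix elements of $M^k$ and $\tilde M^k$ between vectors of two dense sets are bounded in $k$.

\medskip\noindent\emph{The essential spectrum.} Fix $k$ and let $q=e^{ik\tau\theta}$. In the Dyson series with free part $L_0+\theta N$, all free propagators are contractions. So replacing $W_{\cS\cR}(\theta)$ by a nearby element of some $\fB_F$ changes $M^k$ and $\tilde M^k$ arbitrarily little. After this replacement we can move the free propagators of the reservoir to the right. This only rotates and rescales the letters, and the series converges in $\fB$. Thus for each $\varepsilon>0$ there are a finite dimensional space $F$ and $b\in\fB_F$ with
\[
\|M^k-b\,q^N\Gamma(u^k)\|\le\varepsilon,\qquad\|\tilde M^k-\iota(b)\,q^N\Gamma(u^k)\|\le\varepsilon .
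\]

On the subspace with $j$ particles in $F^\perp$, the operator $b\,q^N$ acts as $q^j(b_\pm q^N)\otimes1$. The block $j=0$ has finite rank. The blocks $j=0$ of the two approximations show that $\|b_+q^N\|\le\|M^k\|+\varepsilon$ and $\|b_-q^N\|\le\|\tilde M^k\|+\varepsilon$. Letting $\varepsilon\to0$, we find that the essential norms of $M^k$ and $\tilde M^k$ are at most
\[
e^{-k\tau\im\theta}\max(\|M^k\|,\|\tilde M^k\|).
\]

Let $r\ge1$ be the spectral radius of $M\oplus\tilde M$. We have shown that its essential spectral radius is at most $e^{-\tau\im\theta}r$. So each spectral point of modulus $r$ is a pole of the resolvent. By the a priori bound, matrix elements of the resolvent on dense sets are $O((|z|-1)^{-1})$ for $|z|>r$. This forces $r=1$, and all poles on the unit circle are simple. Part 1 is proved.

\medskip\noindent\emph{Convergence.} It follows that $M^k=\sum_jz_j^kP_j+o(1)$ in norm, where the $z_j$ are the finitely many eigenvalues of modulus one and the $P_j$ are their projections. If $\lambda\notin\cN$, then $M^k$ converges to a rank one projection onto $\Psi$. Then \eqref{weak} and Lemma \ref{red} give \eqref{conv}.

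Conversely, \eqref{conv} implies that \eqref{weak} tends to $\rho_+(A)\la T(\theta)^*\xi,\Psi\ra$. By density, $1$ is the only $z_j$, and the range of its projection is spanned by $\Psi$. So $\lambda\notin\cN$. This proves part 2.

\medskip\noindent\emph{The exceptional set.} The operator $M_\theta(\lambda)$ is entire in $\lambda$. Given a point of $\R^2$, choose a circle about $0$, of radius in $(e^{-\tau\im\theta},1)$, that avoids the spectrum at that point. For nearby real $\lambda$, the spectrum outside the circle consists of a constant number of eigenvalues $z_1=1,z_2,\dots,z_l$, counted with multiplicity. Their symmetric functions are analytic in $\lambda$. So
\[
\prod_{i,j\ge2}(1-z_i\bar z_j)
\]
is real analytic. Since $|z_i|\le1$, it vanishes exactly on $\cN$.

By connectedness, either $\cN=\R^2$ or $\cN$ is a closed null set. Likewise, $\cN$ either contains a given line or meets it in a discrete set. At $\lambda_1=0$, the operator $M$ is similar to $\Phi\otimes\Gamma(e^{i\tau(h+\theta)})$. So (E) means that $(0,\lambda_2)\notin\cN$. This proves part 3. \qed

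\section{More detail on the examples}\label{sec:ex}

\noindent{\bf The criterion in Remark 4.} Choose a bounded neighbourhood $\cO$ of $K$ whose closure has the two properties assumed of $K$. Let $\hat y$ be supported in $\cO$. The Fourier transform of $s\mapsto\overline{y_i(s)}y_j(s+v)$ vanishes at the nonzero multiples of $2\pi/\tau$. So in $\mathbf G(y)$ we may replace the periodic function $s\mapsto G(s,s+v)$ by its mean. Plancherel's theorem gives $\mathbf G(y)=\int\hat y^*\hat G\hat y\,d\epsilon\ge c\|y\|^2$.

\begin{proof}[Proof of Proposition \ref{counter}]
The algebra $\fA_\cR$ is the CAR algebra over $L^2(\R_+,\mathfrak G)$, with generators $a_\beta^\#(g)$. Take $V_{\cS\cR}=1\otimes a_\beta^*(g)a_\beta(g)$ with $g\neq0$ supported in $[1,2]$. Then $V_{\cS\cR}^\sharp\in\fA$, and the reservoir evolves quasi-freely with one-particle Hamiltonian $h+\lambda_1|g\ra\la g|$.

A real $z\notin[1,2]$ is an eigenvalue of this operator if $1+\lambda_1\int\|g(s)\|^2(s-z)^{-1}ds=0$. If $\|g(s)\|=1$ on $[1,2]$, the integral is $\log\frac{2-z}{1-z}$, so there is a solution for every $\lambda_1\ne0$. If $g\in C_c^\infty$, there is one for all large $\lambda_1$. The occupation number of the eigenvector is a conserved, nontrivial, even projection in $\fA$. Its expectation therefore depends on the initial normal state at all times.
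\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
Conjugation by $1-2a^*a$ on each two-level system gives (P). The operators $a_\cS$ and $(1-2a_\cS^*a_\cS)a_\cE$ satisfy the CAR, and during one step they evolve by $e^{-ith_2}$. Let $(\mathsf a(t),\mathsf b(t))=e^{-ith_2}e_1$ and $\mathsf a=\mathsf a(\tau)$. The eigenvalues of $\Phi$ are $1,\mathsf a,\bar{\mathsf a},|\mathsf a|^2$. Since $\lambda_2\neq0$ and $0<\tau(\mu_+-\mu_-)<2\pi$, we have $|\mathsf a|<1$, which is (E).

Within a step the anticommutators of $a_\cS^\#(t)$ are scalars, and $\Phi(a_\cS)=\mathsf a\,a_\cS$. Hence $G(s,t)=2\re\la v(s),v(t)\ra$, where the unit vector $v(t)$ lists the amplitudes of $a_\cS(t)$ on $\cS,\cE_1,\cE_2,\dots$ in the one-particle picture. Its component on $\cE_1$ is $\mathsf b(t)$ for $t\le\tau$, and $\mathsf b(\tau)\mathsf a^{k-1}\mathsf a(t')$ for $t=k\tau+t'$ with $k\ge1$ and $0\le t'\le\tau$. The other chain components are its translates. So
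\[
\hat G(\epsilon)=\tau^{-1}\big(|I(\epsilon)|^2+|I(-\epsilon)|^2\big),
\]
where $I(\epsilon)$ is the integral of the $\cE_1$ component against $e^{i\epsilon t}$.

Put $z=e^{i\epsilon\tau}$, $\phi(x)=\int_0^\tau e^{it(\epsilon-x)}dt$ and $(A,B)=\phi(h_2)e_1$. Then $i(\epsilon-h_2)(A,B)=(\mathsf az-1,\mathsf b(\tau)z)$. Summing the geometric series,
\[
(1-\mathsf az)I(\epsilon)=B(1-\mathsf az)+A\,\mathsf b(\tau)z=-i\det\big(\phi(h_2)e_1,\ h_2\phi(h_2)e_1\big)=-i\lambda_2\,\phi(\mu_+)\phi(\mu_-).
\]
This vanishes only if $\epsilon-\mu_+$ or $\epsilon-\mu_-$ is a nonzero multiple of $2\pi/\tau$. Thus $\hat G>0$ on $(-\pi/\tau,\pi/\tau)$, and Remark 4 applies.
\end{proof}

\appendix
\section{Some function theory}

The next lemma is a form of the Littlewood--Bogdanowicz--Pe\l czy\'nski theorem on polynomials on $c_0$; see \cite{Di}. We include a proof. Let $P_n$ truncate a sequence after its $n$-th entry.

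\begin{lem}\label{LBP}
Let $F$ be a bounded function on the finitely supported sequences $x$ with $\|x\|_\infty\le2$, holomorphic in each finite set of coordinates. Then
\[
\sup_{\|x\|_\infty\le1}|F(x)-F(P_nx)|\to0\qquad(n\to\infty).
\]
\end{lem}

\begin{proof}
By Cauchy's estimate, the homogeneous part of $F$ of degree $d$ is at most $2^{-d}\sup|F|$ on the unit ball. By polarization it suffices to show that every bounded $d$-linear form $L$ satisfies $\|L-L(P_n\cdot,\dots,P_n\cdot)\|\to0$. The forms with this property make up a closed subspace. We use induction on $d$, the case $d=0$ being trivial.

Let $L_n=L((1-P_n)\cdot,\dots,(1-P_n)\cdot)$. Then $L-L_n$ is a finite sum of products of a coordinate functional and a bounded $(d-1)$-linear form. It has the property by the induction hypothesis. So it remains to show that $\|L_n\|\to0$.

If not, there are $\varepsilon>0$ and tuples $(x_1^k,\dots,x_d^k)$ in the unit ball, with disjoint supports for different $k$, such that $L(x_1^k,\dots,x_d^k)\ge\varepsilon$. Take phases $(\theta_1^k,\dots,\theta_d^k)$, independent for different $k$ and uniformly distributed subject to $\prod_i\theta_i^k=1$. Averaging
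\[
L\Big(\sum_{k\le m}\theta_1^kx_1^k,\dots,\sum_{k\le m}\theta_d^kx_d^k\Big)
\]
leaves only the diagonal terms. This gives $m\varepsilon\le\|L\|$ for all $m$, a contradiction.
\end{proof}

\end{document}
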